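\documentclass[a4paper, oneside, 11pt]{article}
\usepackage[english]{babel}
\usepackage{latexsym,amsfonts,amsmath,amsthm}
\title{\textbf{Counting bands in partially ordered vector spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\phi=\varphi
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}
\maketitle

\begin{abstract}
Kalauch, Lemmens and van Gaans described the bands in an Archimedean partially ordered vector space with order unit by means of bisaturated sets. They deduced that a space of dimension $n\ge 2$ with a closed generating cone has at most $\frac14 2^{2^n}$ bands. We give short proofs of both results, starting from the theorems of Hahn-Banach and Krein-Milman.

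The bands are counted by a single induction based on Pascal's rule. This yields the bound $\binom{2n-2}{n-1}+2$, which is optimal, as these authors conjectured. An example shows that the number of directed bands can exceed $2^n$.
\end{abstract}

\section{Introduction}\label{sec1}

An Archimedean vector lattice of dimension $n$ has exactly $2^n$ bands, one for each set of coordinates. Disjointness and bands were carried over to partially ordered vector spaces in \cite{GaKa2006}; see \cite{Glueck,KaGa2019} for accounts of the theory. Without lattice operations there need not be any coordinates that describe the bands, and it is not evident that a finite dimensional space has only finitely many of them.

This problem is studied by Kalauch, Lemmens and van Gaans in \cite{KLG2015}. With the aid of the vector lattice cover from \cite{KLG2014}, they show that the bands in an Archimedean space with order unit correspond to `bisaturated' sets of functionals. From this they derive the bound $\frac14 2^{2^n}$ for the number of bands in a space of dimension $n\ge2$ with a closed generating cone. Their proof first treats polyhedral cones, by deleting vertices from a minimal polytope, and then reduces the general case to the polyhedral one by a plastering lemma. They also construct spaces with $\binom{2n-2}{n-1}+2$ bands and conjecture that this is the maximum. We are not aware of another proof of their bound, or of an earlier improvement.

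We count the bands directly, and for all cones at once. An extreme positive functional vanishes on each band or on its disjoint complement. Distinguishing these two cases lowers one of two dimensions by one, which leads to Pascal's rule and to the conjectured bound. Bisaturated sets, polytopes, plastering and vector lattice covers are not involved.

In Section \ref{sec2} we prove the known criterion for disjointness on which everything rests. In Section \ref{sec3} we obtain from it the description of bands by bisaturated sets. Section \ref{sec4}, which is independent of Section \ref{sec3}, contains the bound on the number of bands, its sharpness, and a negative answer to a question in \cite{KLG2015} on directed bands. No result of the papers cited is assumed in the proofs.

We conclude the introduction with the notation. Let $X\neq\{0\}$ be a real vector space ordered by a cone $K$, where $K\cap(-K)=\{0\}$. We suppose that $X$ is \emph{Archimedean}, i.e., $mx\le y$ for all $m\in\mathbb{N}$ implies $x\le0$. We also fix an \emph{order unit} $u\in K$, so that every $x\in X$ satisfies $-\alpha u\le x\le\alpha u$ for some $\alpha\geq 0$.

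Write $A^u$ for the set of upper bounds of $A\subseteq X$. Following \cite{GaKa2006}, we call $x,y\in X$ \emph{disjoint}, and write $x\perp y$, if
\[
\{x+y,-x-y\}^u=\{x-y,-x+y\}^u .
\]
This relation is symmetric. The \emph{disjoint complement} of $A\subseteq X$ is
\[
A^d:=\{y\in X\colon x\perp y\mbox{ for all }x\in A\}.
\]
Taking disjoint complements reverses inclusions, and $A\subseteq A^{dd}$. A \emph{band} is a linear subspace $B$ with $B=B^{dd}$.

Let $X'$ be the dual of $X$ for the order unit norm, equipped with the w*-topology. It contains all positive linear functionals. The set
\[
\Sigma:=\{\phi\in X'\colon \phi(K)\subseteq[0,\infty),\ \phi(u)=1\}
\]
is convex, and compact by the Banach-Alaoglu theorem. We denote the set of its extreme points by $\Lambda$, and the closure of $\Lambda$ by $\Lbar$. The Krein-Milman theorem states that $\Sigma$ is the closed convex hull of $\Lambda$. The Hahn-Banach theorem will mostly be used in the following form: if $q\colon X\to\R$ is sublinear and $w\in X$, then there is a linear functional $\psi\le q$ with $\psi(w)=q(w)$.

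\section{A criterion for disjointness}\label{sec2}

We need two facts on $\Lambda$. Neither is new, and we include the proofs to keep the argument self-contained. The first one is part of Kadison's representation theorem \cite{Kadison}.

\begin{lemma}\label{order}
If $x\in X$ and $\phi(x)\le0$ for all $\phi\in\Lambda$, then $x\le 0$.
\end{lemma}
\begin{proof}
The map $q(y):=\inf\{\alpha\in\R\colon y\le\alpha u\}$ is sublinear on $X$. Choose a linear $\psi\le q$ with $\psi(x)=q(x)$. Since $q\le0$ on $-K$ and $q(\pm u)=\pm1$, we have $\psi\in\Sigma$. By the Krein-Milman theorem, $q(x)=\psi(x)\le0$. Hence $mx\le u$ for all $m\in\mathbb{N}$, so $x\le0$.
\end{proof}

The second fact is a case of the principle that extremal positive functionals behave like lattice homomorphisms, cf.\ \cite{Hayes,KLG2014}.

\begin{lemma}\label{modulus}
For $\phi\in\Lambda$ and $w\in X$ one has
\[
|\phi(w)|=\inf\{\phi(z)\colon z\in\{w,-w\}^u\}.
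\]
\end{lemma}
\begin{proof}
Denote the right hand side by $p(w)$. Then $p$ is a seminorm on $X$ with $p\ge|\phi|$, and $p(z)\le\phi(z)$ for $z\in K$. Fix $w$ and choose a linear $\psi\le p$ with $\psi(w)=p(w)$. For $z\in K$ we get $|\psi(z)|\le p(z)\le\phi(z)$. So $\phi+\psi$ and $\phi-\psi$ are positive, and $t:=\psi(u)\in[-1,1]$. The two functionals
\[
\phi\pm\tfrac12(\psi-t\phi)=\tfrac12(\phi\pm\psi)+\tfrac12(1\mp t)\phi
\]
are therefore in $\Sigma$. Their midpoint $\phi$ is extreme, so $\psi=t\phi$. Thus $p(w)=t\phi(w)\le|\phi(w)|$.
\end{proof}

The next statement is obtained by means of vector lattice covers in \cite[Section 1]{KLG2015} and in \cite[Corollary 3.3]{GGK}. Here it follows at once from the lemmas.

\begin{proposition}\label{disjoint}
Two elements $x,y\in X$ are disjoint if and only if $\phi(x)\phi(y)=0$ for all $\phi\in\Lambda$. The same holds with $\Lbar$ in place of $\Lambda$.
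\end{proposition}
\begin{proof}
By Lemma \ref{order},
\[
\{w,-w\}^u=\{z\in X\colon \phi(z)\ge|\phi(w)|\mbox{ for all }\phi\in\Lambda\},
\]
so the numbers $|\phi(w)|$, $\phi\in\Lambda$, determine the set $\{w,-w\}^u$. By Lemma \ref{modulus} this set in turn determines the numbers. Hence $x\perp y$ if and only if $|\phi(x+y)|=|\phi(x-y)|$, that is, $\phi(x)\phi(y)=0$, for all $\phi\in\Lambda$. The condition extends to $\Lbar$ by continuity.
\end{proof}

In particular, every disjoint complement is a linear subspace, and $\{0\}^d=X$. If $x\perp u$, then $x=0$ by Lemma \ref{order}, so $X^d=\{0\}$. Thus $\{0\}$ and $X$ are bands. All other bands will be called \emph{non-trivial}.

\section{Bands and bisaturated sets}\label{sec3}

For $B\subseteq X$ and $M\subseteq\Lbar$ we put $M^c:=\Lbar\setminus M$ and
\begin{align*}
N(B)&:=\{\phi\in\Lbar\colon\phi(x)=0\mbox{ for all }x\in B\},\\
Z(M)&:=\{x\in X\colon\phi(x)=0\mbox{ for all }\phi\in M\}.
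\end{align*}
The following notions are taken from \cite{KLG2015}.

\begin{definition}
The \emph{saturation} of $M\subseteq\Lbar$ is $\sat(M):=\Lbar\cap\overline{\aff(M)}$, where $\aff$ denotes the affine hull. The set $M$ is \emph{bisaturated} if $M=\sat((\sat(M^c))^c)$.
\end{definition}

The lemma below combines two observations from \cite[Section 2]{KLG2015}. Once they are put into one formula, it suffices to apply that formula twice.

\begin{lemma}\label{complement}
For every $B\subseteq X$ one has $N(B^d)=\sat(N(B)^c)$.
\end{lemma}
\begin{proof}
Let $M:=N(B)^c$. Proposition \ref{disjoint} says that $B^d=Z(M)$. By Hahn-Banach separation in the w*-topology, the elements of $X'$ that vanish on $Z(M)$ are precisely those of $\overline{\spn(M)}$. So $N(B^d)=\Lbar\cap\overline{\spn(M)}$.

Here the span may be replaced by the affine hull. Indeed, if a net $(\psi_\alpha)$ in $\spn(M)$ converges to $\phi\in\Lbar$, then $\psi_\alpha(u)\to1$. Hence $\psi_\alpha/\psi_\alpha(u)$ is eventually defined, lies in $\aff(M)$, and converges to $\phi$.
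\end{proof}

We can now prove the main theorem of \cite[Section 2]{KLG2015}.

\begin{theorem}\label{char}
A set $B\subseteq X$ is a band if and only if $B=Z(N(B))$ and $N(B)$ is bisaturated.
\end{theorem}
\begin{proof}
Lemma \ref{complement} gives $N(B^{dd})=\sat((\sat(N(B)^c))^c)$. So $N(B)$ is bisaturated if and only if $N(B^{dd})=N(B)$.

If $B$ is a band, this equality holds. Moreover, $B=B^{dd}=Z(M)$ for $M=N(B^d)^c$; as $M\subseteq N(B)$, we get $B\subseteq Z(N(B))\subseteq Z(M)=B$. Conversely, the two conditions yield
\[
B\subseteq B^{dd}\subseteq Z(N(B^{dd}))=Z(N(B))=B.\qedhere
\]
\end{proof}

\section{The number of bands in finite dimensions}\label{sec4}

Let $X$ be finite dimensional with a closed generating cone $K$. Then $X$ is Archimedean, and $K$ has an interior point, which is an order unit. So Proposition \ref{disjoint} applies. It is the only ingredient in the proof of our main result.

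\begin{theorem}\label{main}
A partially ordered vector space $X$ of dimension $n\ge2$ with a closed generating cone has at most
\[
\binom{2n-2}{n-1}+2
\]
bands. In particular, it has at most $\frac14 2^{2^n}$ bands.
\end{theorem}
\begin{proof}
For linear subspaces $U,W\subseteq X$ of dimensions $k,l\ge1$, let $b(U,W)$ be the number of non-trivial bands $B$ with $B\subseteq U$ and $B^d\subseteq W$. We show by induction on $k+l$ that
\begin{equation}\label{pascal}
b(U,W)\le\binom{k+l-2}{k-1}.
\end{equation}

Let $B$ be one of the bands counted. Then $B\ne\{0\}$, and also $B^d\neq\{0\}$, since $B^{dd}=B\neq X$. In each of the following cases there is only one possibility for $B$, so that \eqref{pascal} holds.
\begin{itemize}
\item[(i)] If $k=1$, then $B=U$.
\item[(ii)] If $l=1$, then $B^d=W$, so $B=W^d$.
\item[(iii)] If $U\subseteq W^d$, then $U\subseteq W^d\subseteq B^{dd}=B$, so $B=U$.
\end{itemize}

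In the remaining case $k,l\ge2$, and some $x\in U$ and $y\in W$ are not disjoint. By Proposition \ref{disjoint} there is $\phi\in\Lambda$ with $\phi(x)\phi(y)\neq0$. The subspaces $U_0:=U\cap\ker\phi$ and $W_0:=W\cap\ker\phi$ have dimensions $k-1$ and $l-1$. By the same proposition, if $\phi$ does not vanish on a band $B$, then it vanishes on $B^d$. Hence every band counted by $b(U,W)$ satisfies $B\subseteq U_0$ or $B^d\subseteq W_0$, and
\begin{align*}
b(U,W)&\le b(U_0,W)+b(U,W_0)\\
&\le\binom{k+l-3}{k-2}+\binom{k+l-3}{k-1}=\binom{k+l-2}{k-1}.
\end{align*}
This proves \eqref{pascal}.

Taking $U=W=X$ and adding the two trivial bands, we obtain the first assertion. The second one follows from
\[
\binom{2n-2}{n-1}+2\le\sum_{j=0}^{2n-2}\binom{2n-2}{j}=2^{2n-2}\le 2^{2^n-2}.\qedhere
\]
\end{proof}

\begin{remark}
The form of the induction is familiar from combinatorics. The recursion is the one in the Erd\H{o}s-Szekeres bound for Ramsey numbers \cite{ES}. Branching according to which subspace receives a given point is also the basis of search algorithms for covering points by hyperplanes, see \cite{LM}. In our setting the points are the elements of $\Lambda$, and they are covered by the annihilators of $B$ and $B^d$.
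\end{remark}

Spaces attaining the bound are constructed in \cite[Section 4]{KLG2015} from random points in general position. We give an explicit version of that construction.

\begin{example}\label{sharp}
Let $n\ge2$ and $T:=\{1,\ldots,2n-2\}$. Consider the space $X$ of real polynomials of degree at most $n-1$, with
\[
K:=\{f\in X\colon f(t)\ge0\mbox{ for all }t\in T\}.
\]
As $|T|\ge n$, this is a closed cone, and $u:=1$ is an interior point. By Farkas' lemma, $\Sigma$ is the convex hull of the evaluations $\delta_s$, $s\in T$. Each $\delta_s$ is extreme. For $n=2$ this is clear, and for $n\ge3$ the polynomial $(t-s)^2$ vanishes at $s$ and is strictly positive on the rest of $T$. So $\Lambda=\{\delta_s\colon s\in T\}$.

For $S\subseteq T$ with $|S|=n-1$, the elements of $X$ that vanish on $S$ form the line $B_S$ spanned by
\[
f_S(t):=\prod_{s\in S}(t-s).
\]
The polynomial $f_S$ has no zero in $T\setminus S$, and $|T\setminus S|=n-1$. Proposition \ref{disjoint} therefore gives $(B_S)^d=B_{T\setminus S}$, and hence $(B_S)^{dd}=B_S$. Different sets $S$ give different lines. Together with $\{0\}$ and $X$ we have found $\binom{2n-2}{n-1}+2$ bands, so Theorem \ref{main} is optimal for every $n\ge2$.
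\end{example}

A band is called \emph{directed} if any two of its elements have a common upper bound in the band. It is asked at the end of \cite{KLG2015} whether an $n$-dimensional space with a closed generating cone has at most $2^n$ directed bands. The same spaces show that this fails. The sets used below come from Gale's description of the facets of cyclic polytopes \cite{Gale}.

\begin{example}
Take $n=2m+1$ in Example \ref{sharp}, so that $T=\{1,\ldots,4m\}$. There are $\binom{3m}{m}$ subsets $S$ of $T$ that are unions of $m$ disjoint pairs $\{j,j+1\}$. Since $(t-j)(t-j-1)\ge0$ for all integers $t$, each of them satisfies $f_S\in K$. The band $B_S$ is then totally ordered, and in particular directed. For $m=5$ we obtain a space of dimension $11$ with at least $\binom{15}{5}=3003>2^{11}$ directed bands.
\end{example}

\begin{thebibliography}{99}

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

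\bibitem{GGK} O. van Gaans, J. Gl\"uck and A. Kalauch, A functional representation approach to vector lattice covers for spaces of compact operators, arXiv:2503.04958.

\bibitem{GaKa2006} O. van Gaans and A. Kalauch, Disjointness in partially ordered vector spaces, \emph{Positivity} \textbf{10} (2006), 573--589.

\bibitem{Gale} D. Gale, Neighborly and cyclic polytopes, in: \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 225--232.

\bibitem{Glueck} J. Gl\"uck, On disjointness, bands and projections in partially ordered vector spaces, arXiv:2001.10941.

\bibitem{Hayes} A. Hayes, Indecomposable positive additive functionals, \emph{J. London Math. Soc.} \textbf{41} (1966), 318--322.

\bibitem{Kadison} R. V. Kadison, A representation theory for commutative topological algebra, \emph{Mem. Amer. Math. Soc.} \textbf{7} (1951).

\bibitem{KaGa2019} A. Kalauch and O. van Gaans, \emph{Pre-Riesz Spaces}, De Gruyter, Berlin, 2019.

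\bibitem{KLG2014} A. Kalauch, B. Lemmens and O. van Gaans, Riesz completions, functional representations, and anti-lattices, \emph{Positivity} \textbf{18} (2014), 201--218.

\bibitem{KLG2015} A. Kalauch, B. Lemmens and O. van Gaans, Bands in partially ordered vector spaces with order unit, \emph{Positivity} \textbf{19} (2015), 489--511; arXiv:1405.3844.

\bibitem{LM} S. Langerman and P. Morin, Covering things with things, \emph{Discrete Comput. Geom.} \textbf{33} (2005), 717--729.

\end{thebibliography}

\end{document}
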